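\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A (on global existence)}
\newtheorem*{thmB}{Theorem B (on large-time behavior)}
\newtheorem*{thmC}{Theorem C (on breakdown)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\title[Global regularity and jamming for viscous real gases]
{Thermodynamic stability, global regularity, and jamming\\
for viscous real gases in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

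\begin{document}

\begin{abstract}
We study the one-dimensional Navier--Stokes--Fourier equations with large data
and a general equation of state. Three questions are considered:
(i) does the global existence theorem of Kazhikhov and Shelukhin extend from
ideal to real gases when the heat conductivity does not grow with the
temperature? (ii) do the solutions return to equilibrium? (iii) is
thermodynamic stability alone enough to prevent singularities?
We answer (i) and (ii) affirmatively for every stable gas whose pressure is
dominated by its energy density, in a sense made precise below, under mild
conditions at zero and infinite temperature. The energy may grow arbitrarily
fast with the temperature, the transport coefficients may be constant, and no
derivative of the pressure is required to obey a growth bound at high
temperature. The answer to (iii) is negative once a hard core is allowed: for
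the lattice gas with constant transport coefficients, there are classical
solutions that reach close packing, with infinite pressure, in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether viscosity and heat conduction keep a one-dimensional gas flow regular,
however large its data, has been studied for some fifty years. In Lagrangian
coordinates the equations are
\begin{equation}\label{ns}
\begin{gathered}
v_t=u_x,\qquad u_t=\sigma_x,\qquad (e+u^2/2)_t=(\sigma u+q)_x,\\
\sigma=\frac{\mu u_x}{v}-p,\qquad q=\frac{\kappa\theta_x}{v}.
\end{gathered}
\end{equation}
Here $v$ is the specific volume, $u$ the velocity, $\theta$ the temperature,
$\mu$ the viscosity and $\kappa$ the heat conductivity. Pressure, entropy and
internal energy derive from a free energy $f(v,\theta)$ through
$$
p=-f_v,\qquad s=-f_\theta,\qquad e=f+\theta s .
$$

For the ideal polytropic gas with constant $\mu$ and $\kappa$, the theory is
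essentially complete. Global existence was proved by Kazhikhov and Shelukhin
\cite{KS} on an interval and by Kazhikhov \cite{Kaz} on the line. On the line,
time-independent bounds are due to Jiang \cite{J2,J3} for $v$ and to Li and
Liang \cite{LL} for $\theta$, and they imply convergence to equilibrium. Recent
work such as \cite{WaZ} keeps the ideal gas law and lets $\mu$ and $\kappa$
depend on $\theta$.

For real gases the situation is different. Following Dafermos and Hsiao
\cite{Da,DH}, Kawohl \cite{Kwl} obtained global solutions under power-law
hypotheses that include
\begin{equation}\label{kawohl}
e_\theta\sim1+\theta^r,\qquad \kappa\sim1+\theta^\beta,\qquad
0\le r\le1,\quad \beta\ge2+2r .
\end{equation}
Later authors changed the range of exponents, the boundary conditions or the
class of data \cite{J1,Q,WeZ}, while still using the growth of $\kappa$ to
control the equation of state. Particular laws have been treated by arguments
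adapted to their form. Among them are pressures affine in $\theta$ \cite{DZ},
the ionized gas \cite{LZZ}, and the radiative gas, the last on an interval with
constant conductivity allowed \cite{ZZ} and on the line with growing
conductivity \cite{LZ,Li}. For an unspecified stable equation of state and
constant coefficients, the results we know of require small data; see Okada and
Kawashima \cite{OK} and, most recently, Zhao and Zhu \cite{ZhZ}.

It is therefore natural to ask {\it whether the theorems of
Kazhikhov--Shelukhin and Li--Liang are consequences of thermodynamics, valid for
a general real gas with no help from the conductivity}. One may go further and
ask {\it whether thermodynamic stability by itself excludes singularities}. To
our knowledge, both questions have been open.

We consider smooth free energies on $\{v>0,\ \theta>0\}$ with the following
structural properties:
\begin{equation}\label{E1}\tag{E1}
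p\ge0,\quad e\ge0.\qquad\text{(Positivity)}
\end{equation}
\begin{equation}\label{E2}\tag{E2}
p_v<0,\quad e_\theta>0.\qquad\text{(Thermodynamic stability)}
\end{equation}
\begin{equation}\label{E3}\tag{E3}
v\,p(v,\lambda\theta)\le K\big(1+v+e(v,\theta)\big)
\ \text{ for some }K>0,\ \lambda>1.\qquad\text{(Energy dominance)}
\end{equation}
At the two ends of the temperature scale we require, for each compact
$\mathcal V\subset(0,\infty)$,
\begin{equation}\label{E4}\tag{E4}
\lim_{\theta\to\infty}\ \inf_{v>0}e(v,\theta)=\infty,\qquad
\inf_{\mathcal V\times[1,\infty)}e_\theta>0,
\end{equation}
\begin{equation}\label{E5}\tag{E5}
\sup_{\mathcal V\times(0,1]}\theta p_\theta^2/e_\theta<\infty .
\end{equation}
The squared Lagrangian sound speed is $-p_v+\theta p_\theta^2/e_\theta$, so
\eqref{E5} holds whenever the sound speed stays bounded as $\theta\to0$. The
coefficients $\mu=\mu(v)$ and $\kappa=\kappa(v,\theta)$ are smooth and satisfy
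only the lower bounds
\begin{equation}\label{V}\tag{V}
\mu\ge\mu_0>0,\qquad
\inf_{v>0,\ \theta\ge\theta_*}\kappa>0\quad\text{for each }\theta_*>0 .
\end{equation}
For the large-time behavior of periodic flows, and nowhere else, we use a form
of the third law:
\begin{equation}\label{N}\tag{N}
\lim_{\theta\to0}\ \sup_{v>0}\big(s(v,\theta)-\eps v\big)\le\inf s
\quad\text{for each }\eps>0.\qquad\text{(Nernst condition)}
\end{equation}
The classical case $\inf s=-\infty$ is allowed.

Let $\Omega$ be the line $\R$ or a circle $\T$. Write $W=(v,u,\theta)$ and
$U=(u,\theta)$, and fix $\bar W=(\bar v,0,\bar\theta)$ with
$\bar v,\bar\theta>0$. Initial data $W_0$ are {\it admissible} if
$W_0-\bar W\in H^1(\Omega)$ and $v_0,\theta_0>0$. A {\it strong solution} is a
solution with $v,\theta>0$ such that $W-\bar W\in C_tH^1$ and
$U_x\in L^2_tH^1$ on compact time intervals. Our main results are as follows.

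\begin{thmA}
Assume \eqref{E1}--\eqref{E5} and \eqref{V}. For all admissible data,
\eqref{ns} has a unique strong solution on $\Omega\times[0,\infty)$. If
$W_0-\bar W\in H^2$, then $W-\bar W\in C([0,\infty);H^2)$.
\end{thmA}

\begin{thmB}
In the setting of Theorem A, suppose that $\Omega=\R$, or that $\Omega=\T$ and
\eqref{N} holds. Then:

{\rm(i)} There is a constant $C$ such that $C^{-1}\le v,\theta\le C$ and
$\|W(t)-\bar W\|_{H^1}\le C$ for all $t\ge0$. Moreover,
$\|W_x(t)\|_{L^2}\to0$ as $t\to\infty$.

{\rm(ii)} If $\Omega=\R$, then $W(t)\to\bar W$ uniformly.

{\rm(iii)} If $\Omega=\T$, then $W(t)$ converges exponentially in $H^1$ to the
constant state with the same volume, momentum and energy as $W_0$.
\end{thmB}

\begin{thmC}
Let $\mu,\kappa,\mathcal R,c_v$ be positive constants, and consider the lattice
gas
\begin{equation}\label{lattice}
p=\mathcal R\theta\log\frac{v}{v-1},\qquad e=c_v\theta,\qquad v>1,\ \theta>0,
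\end{equation}
which satisfies \eqref{E1}--\eqref{E2} on its state space. For every integer
$m\ge2$ there are $T>0$ and data in $H^m(\R/\mathbb Z)$, with $v_0>1$ and
$\theta_0>0$, whose strong solution exists on $[0,T)$, lies in $C_tH^m$, and
satisfies
$$
v(0,t)\to1,\qquad p(0,t)\to\infty\qquad\text{as }t\to T .
$$
\end{thmC}

\begin{remark}
Theorems A and B also cover an interval or a half-line with fixed insulated
walls, $u=\theta_x=0$, for data with $u_0=0$ at the walls. Indeed, one may extend
$v_0,\theta_0$ evenly and $u_0$ oddly, and uniqueness preserves the symmetry.
\end{remark}

\subsection{Regularity analysis}
The difficulty in Theorems A and B is to bound $v$ and $\theta$ pointwise
without differentiating $p$. We use three observations.

The first concerns the Kazhikhov--Shelukhin function, which for constant $\mu$
is $\mu\log v-\int^xu$. At its maximum, $v$ is comparable to its own maximum. By
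\eqref{E2}, the pressure there is essentially the least that any nearby particle
could have at that temperature. By \eqref{E3}, it is then dominated by the energy
density throughout the surrounding hot region. A large pressure thus forces this
region to be thin, and hence forces a large entropy production. This bounds $v$.

Second, the same estimate makes $v$ equicontinuous in time, although nothing is
yet known about $v_x$. That is enough to apply Lamberton's maximal regularity
theorem \cite{La}, and to bound $u_x$ by $p$ in $L^4$.

Third, we estimate the temperature through a truncated availability, in whose
balance law the derivatives $p_\theta$ and $e_v$ cancel. At temperature level $k$
the resulting inequality gains a factor $1/k$. This closes the $L^4$ estimate of
$p$, and a De Giorgi iteration then bounds $\theta$.

Localization to intervals of fixed length goes back to \cite{Kaz,J2}, and
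truncation of the temperature was used for the ideal gas in \cite{LL}. De Giorgi
iteration, which we use in Stampacchia's form \cite{St}, was applied to the
ideal-gas system in \cite{LX}. The derivative estimates that follow the pointwise
bounds are those of Kanel' \cite{Kan} and Kawohl \cite{Kwl}.

\subsection{Breakdown analysis}
For Theorem C we prescribe $u$ and $\theta$ at the initial time but $v$ at the
final time, where it touches the close-packing value. Then $(v-1)/(T-t)$ depends
on $u_x$ only through a time average. Hardy's inequality shows that the singular
pressure is a Lipschitz function of $u$ in a suitable norm, and the solution is
obtained by contraction.

\subsection{Discussion and open problems}
Theorems A and B show that a relation such as \eqref{kawohl} between conductivity
and equation of state is not needed. They apply at once to thermally perfect,
ionized, degenerate and radiative gases; see Section \ref{s:ex}. Theorem C shows
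that stability and an infinite pressure barrier do not suffice for regularity. In
that example, \eqref{E3} fails only near close packing.

Three questions are left open. First, the gas \eqref{lattice} is defined only for
$v>1$, and we do not know whether \eqref{E3} can be dropped, or relaxed to
$\lambda=1$, for gases defined for all $v>0$. Second, our results do not decide
whether the van der Waals gas with constant $\mu$ and $\kappa$ can jam, since its
pressure is more singular than \eqref{lattice}; see, however, Remark \ref{r:vdw}.
Third, our bound on $v$ requires $\mu$ to be independent of $\theta$.

\bigskip
\centerline{\bf PART I. GLOBAL REGULARITY AND RETURN TO EQUILIBRIUM}
\medskip

Sections \ref{s:ent}--\ref{s:theta} establish the pointwise bounds, and Section
\ref{s:der} deduces Theorems A and B. We assume \eqref{E1}--\eqref{E5} and
\eqref{V} throughout this part, and call the situation of Theorem B the
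{\it uniform case}. On $\T$ we take $\bar v$ to be the mean of $v_0$ and, by
Galilean invariance, let $u_0$ have mean zero.

Until Section \ref{s:proofs}, $W$ is an $H^2$ solution on $[0,T_*)$, as provided
by Lemma \ref{l:loc}. The positive constants $c,C$ may depend on $f,\mu,\kappa$,
on $\Omega$ and $\bar W$, and on an upper bound for
\begin{equation}\label{data}
\|W_0-\bar W\|_{H^1}+\sup(1/v_0)+\sup(1/\theta_0).
\end{equation}
Any further dependence will be stated. We write $\|\cdot\|$ for the norm of
$L^2(\Omega)$. We often use $\|z\|_\infty^2\le2\|z\|\|z_x\|$, which holds on $\R$,
and on $\T$ if $z$ vanishes somewhere. For other periodic $z$ one adds $C\|z\|^2$
on the right.

\section{The entropy estimate and its consequences}\label{s:ent}

\subsection{Availability}
From $e_v=\theta p_\theta-p$, $s_v=p_\theta$ and $s_\theta=e_\theta/\theta$ we
obtain the temperature equation
\begin{equation}\label{temp}
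\theta s_t=e_\theta\theta_t+\theta p_\theta u_x=\frac{\mu u_x^2}{v}+q_x
\end{equation}
and, for every $k>0$, the identity
\begin{equation}\label{avail}
e(v,\theta)-ks(v,\theta)-f(v,k)
=\int_k^\theta\Big(1-\frac k\vartheta\Big)e_\theta(v,\vartheta)\,d\vartheta\ \ge0 .
\end{equation}
Set $\bar p=p(\bar v,\bar\theta)$ and
\begin{gather*}
\eta=e-\bar\theta s-f(\bar v,\bar\theta)+\bar p(v-\bar v),\qquad h=1+v+e,\\
D(t)=\int_\Omega\Big(\frac{\mu u_x^2}{v\theta}
+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx .
\end{gather*}
Equations \eqref{ns} and \eqref{temp} give
\begin{equation}\label{entid}
\frac d{dt}\int_\Omega(\eta+u^2/2)\,dx+\bar\theta D=0 .
\end{equation}
Let $\mathcal B=[\bar v/2,2\bar v]\times[\bar\theta/2,2\bar\theta]$.

\begin{lemma}\label{l:ent}
For all $t<T_*$,
\begin{equation}\label{ent}
\|u\|^2+\int_{(v,\theta)\in\mathcal B}\big(|v-\bar v|^2+|\theta-\bar\theta|^2\big)dx
+\int_{(v,\theta)\notin\mathcal B}h\,dx+\int_0^tD\le C .
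\end{equation}
\end{lemma}

\begin{proof}
The function $\eta$ is the sum of \eqref{avail} with $k=\bar\theta$ and of
$f(v,\bar\theta)-f(\bar v,\bar\theta)+\bar p(v-\bar v)$. The latter has positive
second derivative and vanishes to second order at $\bar v$. Hence
$\eta\ge c(|v-\bar v|^2+|\theta-\bar\theta|^2)$ on $\mathcal B$, and
$\eta\ge c(1+v)$ off $\mathcal B$. By \eqref{avail} and the convexity of $f$ in $v$,
$$
e-2\bar\theta s\ge f(v,2\bar\theta)\ge-C(1+v),
$$
so that $\eta\ge e/2-C(1+v)$. Thus $h\le C\eta$ off $\mathcal B$. Now integrate
\eqref{entid} in time.
\end{proof}

\subsection{Cells}
\begin{lemma}\label{l:cell}
There are constants $L$, $C_0$ and $\theta_+\ge2\bar\theta$ such that, at every
time and on every closed interval $I$ of length $L$,
\begin{equation}\label{cell}
\int_I(h+u^2)\,dx\le C_0,\qquad \min_Iv\le2\bar v,\qquad
\max_Iv\ge\bar v/2,\qquad \min_I\theta\le\theta_+ .
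\end{equation}
In the uniform case there are also $\theta_-,\eps_0>0$ such that
\begin{equation}\label{quiet}
D(t)\le\eps_0\quad\Longrightarrow\quad
\theta_-/2\le\theta(\cdot,t)\le2\theta_+\ \text{ and }\
\osc_I\theta(\cdot,t)\le C\sqrt{D(t)} .
\end{equation}
\end{lemma}

We call such an interval $I$ a {\it cell}.

\begin{proof}
Let $\Omega=\R$. Since $h\ge1$, \eqref{ent} bounds the measure of
$\{(v,\theta)\notin\mathcal B\}$. Take $L$ larger than this bound. Then every cell
contains a point where $(v,\theta)\in\mathcal B$. This and \eqref{ent} give
\eqref{cell}, and also $\max_I\theta\ge\theta_-:=\bar\theta/2$.

Let $\Omega=\T$, and take $L$ to be the period. The first bound in \eqref{cell}
follows from \eqref{ent}, the next two from the conservation of $\int v$, and the
last from $\min_Ie\le C_0/L$ and \eqref{E4}. Suppose now that \eqref{N} holds. By
\eqref{temp}, the mean of $s$ is nondecreasing in time. It is therefore at least a
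constant $s_1>\inf s$, because the data lie in a compact set of states and
$s_\theta>0$. By \eqref{N} we can choose $s_2$ and $\eps>0$ with
$s_2+\eps\bar v<s_1$, and then $\theta_-\in(0,\theta_+]$, such that
$s(v,\theta_-)\le s_2+\eps v$ for all $v$. If $\theta\le\theta_-$ everywhere, the
mean of $s$ would be less than $s_1$. So again $\max_I\theta\ge\theta_-$.

Finally, put $\hat\theta=\max(\theta,\theta_-/2)$. By the Cauchy--Schwarz
inequality and \eqref{V},
$$
\osc_I\log\hat\theta\le C\Big(D\int_Iv\,dx\Big)^{1/2}\le C\sqrt D .
$$
When the right side is less than $\log2$, we get
$\theta_-/2<\hat\theta<2\theta_+$ on $I$. Then $\hat\theta=\theta$, and
\eqref{quiet} follows.
\end{proof}

\section{Bounds on the specific volume}\label{s:v}

\subsection{Pressure and entropy production}
Since $e_\theta>0$, hypothesis \eqref{E3} gives
\begin{equation}\label{dom}
v\,p(v,\vartheta)\le Kh(v,\theta)\qquad\text{for }\vartheta\le\lambda\theta .
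\end{equation}
We need a version in which $p$ and $h$ are evaluated at different volumes. Put
$\Lambda=\sqrt\lambda$.

\begin{lemma}\label{l:comp}
For each $R\ge1$ there is $K_R$ such that
$$
v\,p(v',\vartheta)\le K_R\,h(v,\theta)\qquad
\text{whenever }v\le Rv'\text{ and }\vartheta\le\Lambda\theta .
$$
\end{lemma}

\begin{proof}
For $v\le v'$ this follows from $p_v<0$ and \eqref{dom}. Let $v'<v\le Rv'$, and
consider the average
$$
\tilde h(z)=\frac{\theta}{\Lambda-1}\int_{\theta/\Lambda}^{\theta}
h(z,\xi)\,\frac{d\xi}{\xi^2}.
$$
It satisfies $h(z,\theta/\Lambda)\le\tilde h(z)\le h(z,\theta)$. Since
$e_v/\theta^2=(p/\theta)_\theta$, we have
$$
\tilde h'(z)=1+\frac{p(z,\theta)-\Lambda p(z,\theta/\Lambda)}{\Lambda-1}
\ge-\frac{N\tilde h(z)}z,\qquad N=\frac{K\Lambda}{\Lambda-1},
$$
by \eqref{E1} and \eqref{dom}. Thus $z^N\tilde h(z)$ is nondecreasing. As
$\vartheta\le\lambda(\theta/\Lambda)$, another use of \eqref{dom} gives
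$$
v\,p(v',\vartheta)\le RK\,h(v',\theta/\Lambda)\le RK\,\tilde h(v')
\le R^{N+1}K\,h(v,\theta).\qedhere
$$
\end{proof}

\begin{lemma}\label{l:press}
Let $I$ be a cell and $R\ge1$. If $v'\ge R^{-1}\max_Iv(\cdot,t)$ and
$\vartheta\le\max_I\theta(\cdot,t)$, then
$$
p(v',\vartheta)\le C_R\big(1+D(t)\big).
$$
\end{lemma}

\begin{proof}
Let $\Theta=\max_I\theta$. If $\Theta\le\Lambda\theta_+$, apply Lemma
\ref{l:comp} with $(v,\theta)=(\bar v/2,\theta_+)$; this is allowed by
\eqref{cell}.

Otherwise, \eqref{cell} provides an interval $J\subset I$ on which
$\theta\ge\Theta/\Lambda>\theta_+$, and across which $\log\theta$ changes by
$\log\Lambda$. By the Cauchy--Schwarz inequality and \eqref{V},
$$
(\log\Lambda)^2\le\int_J\frac{\theta_x^2}{v\theta^2}\,dx\int_Jv\,dx
\le CD\int_Jv\,dx .
$$
Lemma \ref{l:comp} applies at every point of $J$, and gives
$$
p(v',\vartheta)\int_Jv\,dx\le K_R\int_Jh\,dx\le K_RC_0 .
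$$
Together these inequalities yield $p(v',\vartheta)\le C_RD$.
\end{proof}

\subsection{The oscillation argument}
Let $M(v)=\int_{\bar v}^v\mu(z)\,dz/z$, so that
\begin{equation}\label{Mt}
M(v)_t=\sigma+p,\qquad M'(v)\ge\mu_0/v .
\end{equation}

\begin{proposition}\label{p:v}
For $t<T_*$ we have $|\log v|\le C(1+t)$. In the uniform case, $|\log v|\le C$.
\end{proposition}

\begin{proof}
Fix a cell $I$ with left endpoint $x_0$, and define
$$
w(x,t)=M(v(x,t))-\int_{x_0}^xu(y,t)\,dy,\qquad \omega(t)=\osc_Iw(\cdot,t).
$$
By \eqref{cell}, $\int_I|u|\le B:=\sqrt{LC_0}$. Hence $\omega(0)\le C$ and
$\mu_0\osc_I\log v\le\omega+B$. In view of \eqref{cell}, it suffices to bound
$\omega$.

By \eqref{Mt}, $w_t=p+\sigma(x_0,t)$, so $\omega$ is locally Lipschitz. Let $t$ be
a point of differentiability of $\omega$, and let $x_+$ and $x_-$ be points where
$w(\cdot,t)$ attains its maximum and minimum over $I$. The function
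$\omega(t')-w(x_+,t')+w(x_-,t')$ has a minimum at $t'=t$. Therefore
\begin{equation}\label{omega}
\omega'(t)=p(x_+,t)-p(x_-,t).
\end{equation}
For $x\in I$ we have $M(v(x_-))-B\le M(v(x))\le M(v(x_+))+B$. With
$R=\exp(B/\mu_0)$, this gives
\begin{equation}\label{ratio}
v(x_+)\ge R^{-1}\max_Iv,\qquad v(x_-)\le R\min_Iv .
\end{equation}
Lemma \ref{l:press} and $p\ge0$ now show that
\begin{equation}\label{omega2}
\omega'\le C(1+D),
\end{equation}
and the first assertion follows from \eqref{ent}.

Consider the uniform case. By \eqref{ratio} and \eqref{cell},
$v(x_+)\ge v_1:=\bar v/(2R)$ and $v(x_-)\le v_2:=2R\bar v$. Suppose that
$$
\omega(t)>\omega_1:=M(2v_2)-M(v_1/2)+B .
$$
Then $v(x_+)>2v_2$ or $v(x_-)<v_1/2$. In either case there is
$\nu\in\{v_2,v_1/2\}$ with $v(x_-)\le\nu$ and $v(x_+)\ge2\nu$. By \eqref{omega},
$$
\omega'\le p\big(2\nu,\theta(x_+)\big)-p\big(\nu,\theta(x_-)\big).
$$
Since $p_v<0$, we have $p(2\nu,\vartheta)-p(\nu,\vartheta)\le-c$ for
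$\vartheta\in[\theta_-/2,2\theta_+]$. By \eqref{quiet}, there is thus $\eps_1>0$
such that $\omega'\le0$ if $D\le\eps_1$. If $D>\eps_1$, then \eqref{omega2} gives
$\omega'\le C(1+1/\eps_1)D$. Hence $\frac d{dt}(\omega-\omega_1)_+\le CD$ almost
everywhere, and $\omega\le C$.
\end{proof}

\section{Bounds on the temperature}\label{s:theta}

We work on a time window, so as to obtain the finite-time and the uniform bounds
together.

\begin{proposition}\label{p:theta}
Let $Q=\Omega\times[t_0,t_1]$ with $t_1<T_*$. Suppose that, for some $A\ge1$,
$$
t_1-t_0\le A,\qquad A^{-1}\le v\le A\ \text{ on }Q,\qquad
A^{-1}\le\theta(\cdot,t_0)\le A,\qquad\|u_x(t_0)\|\le A .
$$
Then $C(A)^{-1}\le\theta\le C(A)$ on $Q$.
\end{proposition}

The proof occupies the next three subsections, in which constants may depend on
$A$. Define the nondecreasing function
$$
P(\theta)=1+\sup_{\vartheta\le\theta}p(A^{-1},\vartheta).
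$$
Then $p(v,\vartheta)\le P(\theta)$ for $v\ge A^{-1}$ and $\vartheta\le\theta$.
Lemmas \ref{l:comp} and \ref{l:press}, with $v'=A^{-1}$ and $R=A^2$, give
\begin{equation}\label{P1}
P(\Lambda\theta)\le Ch(v,\theta),\qquad P(\theta)\le C\big(1+D(t)\big)
\qquad\text{on }Q .
\end{equation}
Combining the first of these with \eqref{ent}, we find at each time
\begin{equation}\label{P2}
\int_{\theta>2\bar\theta}P(\theta)\,dx\le C,\qquad
|\{x:\theta>k\}|\le\ell_k:=\frac{C}{P(\Lambda k)}\quad\text{for }k\ge2\bar\theta .
\end{equation}
Splitting $\Omega$ into the set where $(v,\theta)\in\mathcal B$, the set where
$\theta>2\bar\theta$, and the rest, we also obtain from \eqref{ent}
\begin{equation}\label{P3}
\int_\Omega|p-\bar p|^j\,dx\le C+C\int_{\theta>2\bar\theta}P(\theta)^j\,dx,
\qquad j=2,4 .
\end{equation}

\subsection{Maximal regularity for the velocity}
We use the following theorem of Lamberton \cite{La}. {\it Let $\mathcal L$
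generate a bounded analytic semigroup on $L^2$ of a $\sigma$-finite measure space,
and suppose that the semigroup is contractive in $L^j$ for all $1\le j\le\infty$.
Then, for $1<j<\infty$, the solution of $\psi_t=\mathcal L\psi+F$ with zero initial
value on a finite time interval satisfies
$\|\mathcal L\psi\|_{L^j}\le C\|F\|_{L^j}$, the norms being taken in space and time.}

Put $a=\mu(v)/v$. On $Q$ it takes values in an interval
$[a_-,a_+]\subset(0,\infty)$ determined by $A$. Let $\alpha(x)$ be measurable with
values in that interval. The operator $\alpha\partial_x^2$, with domain $H^2$, is
the self-adjoint operator on $L^2(dx/\alpha)$ associated with the Dirichlet form
$\int\psi_x^2\,dx$. Lamberton's theorem therefore applies to it. For
$\psi\in H^1_tL^2\cap L^2_tH^2$ with $\psi(t_0)=0$, we get
\begin{equation}\label{mr}
\|\psi_{xx}\|_{L^4(\Omega\times[t_0,t])}
\le C_1\|\psi_t-\alpha\psi_{xx}\|_{L^4(\Omega\times[t_0,t])},\qquad t\le t_0+A .
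\end{equation}
The constant $C_1$ can be taken independent of $\alpha$. Otherwise, the direct sum
of a sequence of such operators would contradict the theorem.

\begin{lemma}\label{l:u4}
$\|u_x\|_{L^4(Q)}\le C\big(1+\|p-\bar p\|_{L^4(Q)}\big)$.
\end{lemma}

\begin{proof}
We first show that $a$ is equicontinuous in time. By \eqref{P1}--\eqref{P3},
$\|p-\bar p\|^2\le C(1+D)$. The identity
$$
\frac12\frac d{dt}\|u\|^2+\int au_x^2\,dx=\int(p-\bar p)u_x\,dx
$$
then bounds $u_x$, and hence $\sigma+\bar p$, in $L^2(Q)$. For
$t_0\le t'<t\le t_1$, the function $\chi=\int_{t'}^t(\sigma+\bar p)$ thus satisfies
$$
\|\chi\|\le C(t-t')^{1/2},\qquad\|\chi_x\|=\|u(t)-u(t')\|\le C .
$$
It follows that $\|\chi\|_\infty\le C(t-t')^{1/4}$. By \eqref{Mt},
$M(v(t))-M(v(t'))=\chi+\int_{t'}^t(p-\bar p)$. Using \eqref{P1}, we obtain
$$
\|a(t)-a(t')\|_\infty\le C(t-t')^{1/4}+C\int_{t'}^tD .
$$
By \eqref{ent}, there is consequently a partition $t_0=\tau_0<\dots<\tau_n=t_1$,
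with $n\le C$, such that $\|a(t)-a(\tau_i)\|_\infty\le1/(2C_1)$ for
$t\in[\tau_i,\tau_{i+1}]$.

Let $\tilde u$ solve $\tilde u_t=\tilde u_{xx}$ with $\tilde u(t_0)=u(t_0)$. Then
$\tilde u_x$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, hence in $L^4(Q)$. Set
$$
\psi=\int_{t_0}^t(\sigma+\bar p-\tilde u_x).
$$
Then $\psi_x=u-\tilde u$, and
$$
\psi_t-a\psi_{xx}=F:=(a-1)\tilde u_x-(p-\bar p).
$$
The numbers $y_i=\|\psi_{xx}\|_{L^4(\Omega\times[t_0,\tau_i])}$ are finite, since
$W$ is an $H^2$ solution. Applying \eqref{mr} on $[t_0,\tau_{i+1}]$ with
$\alpha=a(\tau_i)$ gives
$$
y_{i+1}\le C_1\|F\|_{L^4(Q)}+C_1a_+y_i+\tfrac12y_{i+1}.
$$
As $y_0=0$, induction yields $y_n\le C\|F\|_{L^4(Q)}$. The lemma follows, because
$u_x=\psi_{xx}+\tilde u_x$.
\end{proof}

\subsection{The truncated availability}
Let
$$
k_0=\max(A,\theta_+),\qquad\zeta_k=\big(\log(\theta/k)\big)_+,\qquad
g=u_x^2+P(\theta)^2 .
$$
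For $k\ge k_0$, the function $\zeta_k$ vanishes identically at $t=t_0$. By
\eqref{cell}, it also vanishes somewhere at each time.

\begin{lemma}\label{l:level}
For all $k\ge k_0$,
\begin{equation}\label{level}
\sup_{[t_0,t_1]}\|\zeta_k\|^2+\iint_Q(\partial_x\zeta_k)^2
\le\frac Ck\iint_{Q\cap\{\theta>k\}}g .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_k(v,\theta)$ equal \eqref{avail} for $\theta>k$, and $0$ for $\theta\le k$.
For $\theta>k$,
$$
\partial_\theta H_k=(1-k/\theta)e_\theta,\qquad
\partial_vH_k=(\theta-k)p_\theta-p(v,\theta)+p(v,k).
$$
Both vanish at $\theta=k$, so $H_k$ is $C^1$. By \eqref{temp},
$$
\partial_tH_k=\Big(1-\frac k\theta\Big)_+(au_x^2+q_x)
-\mathbf 1_{\{\theta>k\}}\big(p(v,\theta)-p(v,k)\big)u_x .
$$
Integrating over $\Omega$, we find
$$
\frac d{dt}\int H_k\,dx+k\int_{\theta>k}\frac{\kappa\theta_x^2}{v\theta^2}\,dx
\le C\int_{\theta>k}g\,dx .
$$
Here $\kappa/v\ge c$. Moreover, by \eqref{E4},
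$H_k\ge ck(\exp\zeta_k-1-\zeta_k)\ge ck\zeta_k^2/2$. Now integrate in time and
divide by $k$.
\end{proof}

\subsection{Proof of Proposition \ref{p:theta}}
All double integrals below are over subsets of $Q$.

\medskip\noindent
{\bf Fourth moment of the pressure.} Let
$$
X=\iint_{\theta>2\bar\theta}P(\theta)^4,\qquad
G=\iint_{\theta>2\bar\theta}g^2 .
$$
Both are finite, and $G\le C(1+X)$ by Lemma \ref{l:u4} and \eqref{P3}.

Fix $k\ge k_0$ and write $\zeta=\zeta_k$. At the level $k\exp\tau$, with
$\tau\ge0$, inequality \eqref{level} gives
$$
\iint_{\zeta>\tau}\zeta_x^2\le\frac Ck\iint_{\zeta>\tau}g .
$$
Multiply by $2\tau$ and integrate over $\tau\in(0,\infty)$. For $\xi=\zeta^2$, the
result is
$$
\iint\xi_x^2\le\frac Ck\iint\xi g\le\frac Ck\|\xi\|_{L^2(Q)}\,G^{1/2}.
$$
At each time, $\xi$ has a zero and, by \eqref{P2}, vanishes outside a set of measure
at most $\ell_k$. Hence $\|\xi\|_\infty\le\ell_k^{1/2}\|\xi_x\|$ and
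$\|\xi\|\le\ell_k\|\xi_x\|$. We conclude that
$$
\iint\zeta^4=\|\xi\|_{L^2(Q)}^2\le Ck^{-2}\ell_k^4\,G .
$$
Where $\sqrt\Lambda\,k<\theta\le\Lambda k$, we have $\zeta\ge\frac12\log\Lambda$ and
$P(\theta)\le P(\Lambda k)=C/\ell_k$. Therefore
$$
\iint_{\sqrt\Lambda k<\theta\le\Lambda k}P(\theta)^4\le Ck^{-2}(1+X).
$$
Let $k_*\ge k_0$, and sum over $k=k_*\Lambda^{i/2}$, $i=0,1,2,\dots$. This gives
$$
X\le CP(\sqrt\Lambda\,k_*)^4+Ck_*^{-2}(1+X),
$$
with $C$ independent of $k_*$. Choosing $k_*$ with $Ck_*^{-2}\le1/2$, we obtain
$X+G\le C$.

\medskip\noindent
{\bf Upper bound.} Let $m(k)$ be the measure of $Q\cap\{\theta>k\}$. Then
$m(k_0)\le C$ by \eqref{P2}. Since $G\le C$, the right side of \eqref{level} is at
most $Cm(k)^{1/2}$. Thus, for $k\ge k_0$ and $\tau>0$,
$$
\tau^6m(k\exp\tau)\le\iint\zeta_k^6
\le4\sup_t\|\zeta_k\|^4\iint(\partial_x\zeta_k)^2\le Cm(k)^{3/2}.
$$
For $d>0$, put $m_i=m\big(k_0\exp(d-2^{-i}d)\big)$. Then
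$m_{i+1}\le Cd^{-6}2^{6(i+1)}m_i^{3/2}$. If $d^6\ge2^{18}Cm_0^{1/2}$, induction gives
$m_i\le2^{-12i}m_0$. Hence $\theta\le k_0\exp d\le C$.

\medskip\noindent
{\bf Lower bound.} By the upper bound and \eqref{E5},
$\theta p_\theta^2\le Ce_\theta$ on $Q$. Completing the square in \eqref{temp}, we get
$$
e_\theta\theta_t-q_x\ge-\frac{\theta^2p_\theta^2}{4a}\ge-Ce_\theta\theta .
$$
Since $\theta_t\in L^2_tH^1$, the function $\underline\theta(t)=\inf_x\theta(x,t)$ is
absolutely continuous. For almost every $t$, $\theta(\cdot,t)$ is $C^2$. If in
addition $\underline\theta(t)<\bar\theta$, the infimum is attained, at a point where
$q_x\ge0$. Thus $\underline\theta'\ge-C\underline\theta$ almost everywhere on
$\{\underline\theta<\bar\theta\}$, and
$\underline\theta\ge\min(A^{-1},\bar\theta)\exp(-CA)$. \qed

\begin{corollary}\label{c:point}
For each $T<\infty$ there is $C(T)$ such that $C(T)^{-1}\le v,\theta\le C(T)$ for
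$t<\min(T,T_*)$. In the uniform case, the constant is independent of $T$.
\end{corollary}

\begin{proof}
The first assertion follows from Propositions \ref{p:v} and \ref{p:theta} with
$t_0=0$. In the uniform case, \eqref{ent} provides $T_1\le C$ such that every
interval of length $T_1$ in $[0,T_*)$ contains a time $t_0$ with $D(t_0)\le\eps_0$.
At such a time, \eqref{quiet} bounds $\theta$ from above and below, and then
$\|u_x(t_0)\|^2\le CD(t_0)\le C$. Every time is thus covered by a window of length at
most $T_1$ that starts either at $0$ or at such a $t_0$. Proposition \ref{p:theta}
applies to all these windows with one value of $A$.
\end{proof}

\section{Derivative bounds and conclusion}\label{s:der}

\subsection{Derivative bounds}
\begin{proposition}\label{p:der}
For $t<\min(T,T_*)$,
\begin{equation}\label{H1}
\|W(t)-\bar W\|_{H^1}^2+\int_0^t\big(\|W_x\|^2+\|U_{xx}\|^2+\|U_t\|^2\big)\le C(T).
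\end{equation}
In the uniform case, the constant is independent of $T$.
\end{proposition}

\begin{proof}
By Corollary \ref{c:point}, $(v,\theta)$ stays in a compact rectangle. The constants
below depend on $T$ only through this rectangle. On it, $\eta$ is comparable to
$|v-\bar v|^2+|\theta-\bar\theta|^2$. With $\mathcal E_0=\int(\eta+u^2/2)$, identity
\eqref{entid} gives
\begin{equation}\label{d0}
\mathcal E_0'+c\|U_x\|^2\le0 .
\end{equation}

Next, $y=M(v)_x=av_x$ satisfies $y_t=(au_x)_x=u_t+p_x$. For
$\mathcal E_1=\int(y^2/2-uy)$, this and $p_v<0$ give
\begin{equation}\label{d1}
\mathcal E_1'=\int(yp_x+au_x^2)\,dx\le-c\|v_x\|^2+C\|U_x\|^2 .
\end{equation}
By \eqref{d0} and \eqref{d1}, $\|v_x\|^2+\int_0^t\|W_x\|^2\le C$.

Multiply $u_t=au_{xx}+a_xu_x-p_x$ by $-u_{xx}$ and integrate. Since
$\|a_xu_x\|^2\le C\|u_x\|_\infty^2\le C\|u_x\|\|u_{xx}\|$, we obtain
\begin{equation}\label{d2}
\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C\|W_x\|^2 .
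\end{equation}
Thus $\|u_x\|^2+\int_0^t\|u_{xx}\|^2\le C$.

Finally, write $q=b\theta_x$ with $b=\kappa/v$. Then
$q_t=(b\theta_t)_x+b_v(u_x\theta_x-v_x\theta_t)$. By \eqref{temp},
$e_\theta\theta_t=q_x+r$, where $r=au_x^2-\theta p_\theta u_x$ satisfies
$\|r\|\le C\|u_x\|_{H^1}$. Hence
$$
\frac12\frac d{dt}\|q\|^2
\le-c\|q_x\|^2+C\|r\|^2+C\|q\|_\infty\big(\|\theta_x\|+\|q_x\|+\|r\|\big).
$$
Using $\|q\|_\infty^2\le2\|q\|\|q_x\|$ and Young's inequality, we arrive at
\begin{equation}\label{d3}
\frac d{dt}\|q\|^2+c\|q_x\|^2\le C\big(\|U_x\|^2+\|u_{xx}\|^2\big).
\end{equation}
This bounds $\|\theta_x\|$ and $\int_0^t\|q_x\|^2$. The remaining terms in \eqref{H1}
are controlled by
$\|\theta_{xx}\|\le C(\|q_x\|+\|W_x\|\|q\|_\infty)\le C\|q\|_{H^1}$ and by the
equations for $u_t$ and $\theta_t$.
\end{proof}

\subsection{Proofs of Theorems A and B}\label{s:proofs}
\begin{proof}[Proof of Theorem A]
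Uniqueness is Lemma \ref{l:uniq}. For $H^2$ data, Corollary \ref{c:point},
Proposition \ref{p:der} and Lemma \ref{l:loc} show that $T_*=\infty$.

Given admissible data, mollify them. This does not increase \eqref{data}, and on $\T$
it preserves the means. The corresponding global solutions $W^n$ therefore satisfy
Corollary \ref{c:point} and \eqref{H1} uniformly in $n$. By Lemma \ref{l:uniq},
$W^n-\bar W$ converges in $C([0,T];L^2)$ for every $T$. By interpolation, $W^n$
converges uniformly and $U^n_x$ converges in $L^2_tL^2$. The limit $W$ thus solves
\eqref{ns} and obeys the same bounds. It is continuous in time with values in
$\bar W+H^1$, because $U_t$, $U_{xx}$ and $v_{xt}=u_{xx}$ belong to $L^2_tL^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The bounds in (i) were just obtained. By \eqref{H1}, both $\|W_x\|^2$ and its
derivative $2\int(v_xu_{xx}-U_t\cdot U_{xx})\,dx$ are integrable on $(0,\infty)$.
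Hence $\|W_x\|\to0$. On $\R$, (ii) follows from
$\|W-\bar W\|_\infty^2\le2\|W-\bar W\|\|W_x\|$.

On $\T$, the oscillation of $W$ tends to zero. Conservation of volume and momentum
gives $v\to\bar v$ and $u\to0$. Any limit point of $\theta$ is a constant
$\theta_\infty\in[C^{-1},C]$ for which $e(\bar v,\theta_\infty)$ equals the mean total
energy. As $e_\theta>0$, there is only one such constant. From now on take
$\bar\theta=\theta_\infty$ in the definitions of $\bar W$ and $\eta$.

Consider first $H^2$ data. For $N$ large, the functional
$$
\mathcal F=N^3\mathcal E_0+N^2\mathcal E_1+N\|u_x\|^2+\|q\|^2
$$
is comparable to $\|W-\bar W\|_{H^1}^2$, and \eqref{d0}--\eqref{d3} give
$\mathcal F'\le-\|W_x\|^2$. The functions $v-\bar v$ and $u$ have mean zero, and
$e-e(\bar v,\bar\theta)$ has the same mean as $-u^2/2$. By Poincar\'e's inequality,
all three are bounded in $L^2$ by $C\|W_x\|$. The same is then true of
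$\theta-\bar\theta$, since $e_\theta\ge c$. Hence $\mathcal F'\le-c\mathcal F$, which
proves (iii) for these data.

The constants are uniform for the approximations $W^n$. Their limiting temperatures
converge, because their energies do. So (iii) holds for all admissible data.
\end{proof}

\bigskip
\centerline{\bf PART II. EXAMPLES AND A COUNTEREXAMPLE}
\medskip

Section \ref{s:ex} checks the hypotheses for the usual models of a real gas. Section
\ref{s:jam} proves Theorem C.

\section{Examples of admissible gases}\label{s:ex}

Note first that \eqref{N} holds if $e_\theta\ge c>0$ everywhere and
$0\le p_\theta(v,1)\le C/v$. Indeed, in that case
$s(v,\theta)\le C+C(\log v)_++c\log\theta$ for $\theta\le1$.

\begin{example}[Power-law bounds]
Suppose that \eqref{E1}--\eqref{E2} hold, that $p_\theta$ is bounded on each set
$\mathcal V\times(0,1]$, and that
$$
e_\theta\ge c(1+\theta^r),\qquad vp\le C(1+\theta^{1+r})
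$$
for some $r\ge0$. Then \eqref{E3}--\eqref{E5} hold. In contrast with \eqref{kawohl},
$r$ is unrestricted, $e_\theta$ has no upper bound, and $\kappa$ may be constant. In
particular, all hypotheses, including \eqref{N}, hold for a thermally perfect gas
$p=\mathcal R\theta/v$, $e=e(\theta)\ge0$, with $e'\ge c>0$.
\end{example}

\begin{example}[Constant Gr\"uneisen coefficient]
Suppose that $pv=\Gamma e$ for a constant $\Gamma>0$, and that
\eqref{E1}--\eqref{E2} hold. Then $p_\theta=\Gamma e_\theta/v>0$, and
$$
\theta p_\theta=p+e_v=p+(p+vp_v)/\Gamma\le(1+1/\Gamma)p .
$$
Hence $p(v,\lambda\theta)\le\lambda^{1+1/\Gamma}p(v,\theta)$ and
$\theta p_\theta^2/e_\theta\le(1+\Gamma)p/v$. Thus \eqref{E3} and \eqref{E5} follow from
positivity and stability alone.

The ideal Fermi gas is of this type, with $\Gamma=2/3$. It satisfies \eqref{E4}, since
$e\ge\frac32\mathcal R\theta$ and $e_\theta\to\frac32\mathcal R$ as
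$v\theta^{3/2}\to\infty$. It satisfies \eqref{N}, since $s$ is a positive function of
$v\theta^{3/2}$ that vanishes at $0$ and grows logarithmically.
\end{example}

\begin{example}[Ionized gas]
Here
$$
p=\mathcal R(1+\alpha)\theta/v,\qquad
e=\tfrac32\mathcal R(1+\alpha)\theta+\mathcal R\theta_i\alpha,
$$
where the degree of ionization $\alpha\in(0,1)$ obeys Saha's law
$\alpha^2/(1-\alpha)=Cv\theta^{3/2}\exp(-\theta_i/\theta)$. We compute
$$
v\alpha_v=\frac{\alpha(1-\alpha)}{2-\alpha}\in(0,1),\qquad
\theta\alpha_\theta=\Big(\frac32+\frac{\theta_i}\theta\Big)v\alpha_v .
$$
Hence $p_v<0$, $e_\theta\ge\frac32\mathcal R$, $vp\le2\mathcal R\theta$ and
$0\le p_\theta(v,1)\le C/v$. These give \eqref{E1}--\eqref{E4} and \eqref{N}. Condition
\eqref{E5} holds because $\alpha$ is exponentially small as $\theta\to0$.
\end{example}

\begin{example}[Radiation and cold pressure]
If $f$ satisfies \eqref{E1}--\eqref{E5}, then so does
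$$
f-c_1v\theta^4+c_2v^{1-\gamma},\qquad c_1,c_2\ge0,\quad\gamma>1 .
$$
Indeed, each added term has $p\ge0$, $p_v\le0$, $e_\theta\ge0$ and
$vp(v,\lambda\theta)\le Ce(v,\theta)$, and $\theta p_\theta^2/e_\theta$ is subadditive by
the Cauchy--Schwarz inequality. Condition \eqref{N} is preserved as well, the added
entropy being $4c_1v\theta^3$.
\end{example}

\begin{remark}[Nonmonotone pressure]\label{r:vdw}
On $\T$, Theorem A persists if a bounded smooth function $\pi(v)$ is added to $p$, and
$-\int^v\pi$ to $e$. Equation \eqref{temp} is unchanged. The additional term in
\eqref{entid} is the time derivative of a bounded quantity, since $\int v$ is conserved.
Equation \eqref{omega} and the estimates in Lemma \ref{l:u4} acquire bounded terms, and
\eqref{d1} acquires $C\|v_x\|^2$, which is handled by Gronwall's inequality.

Replacing $v$ by $v-v_*$, we thus cover the van der Waals law
$p=\mathcal R\theta/(v-v_*)-a_*/v^2$, $e=c_v\theta-a_*/v$, provided that
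$\mu,\kappa\ge cv/(v-v_*)$. Constant coefficients are not covered.
\end{remark}

\section{Jamming in the lattice gas}\label{s:jam}

The laws \eqref{lattice} derive from the free energy
$$
f=-c_v\theta\log\theta-\mathcal R\theta\big(v\log v-(v-1)\log(v-1)\big).
$$
They satisfy $p_v=-\mathcal R\theta/(v(v-1))<0$, and \eqref{temp} reads
$c_v\theta_t=q_x+\mu u_x^2/v-pu_x$.

\subsection{The ansatz}
Fix $m\ge2$. Let $\eps,\rho,T\in(0,1]$ be small parameters. In this section, constants
are independent of them. On $(\R/\mathbb Z)\times[0,T]$, put
$$
\tau=T-t,\qquad\phi=\sin^{4m}(\pi x),\qquad u_0=-\frac{\sin2\pi x}{2\pi},
$$
and introduce the spaces
$$
\mathcal X=C_tH^m\cap L^2_tH^{m+1},\qquad\mathcal Y=L^2_tH^{m-1},\qquad
\mathcal A=L^\infty_{t,x}\cap L^2_tH^m .
$$
By the product inequality
$\|yz\|_{H^m}\le C(\|y\|_\infty\|z\|_{H^m}+\|z\|_\infty\|y\|_{H^m})$, the space
$\mathcal A$ is a Banach algebra, with a constant independent of $T$.

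Let $\mathcal X_\rho$ be the closed ball of radius $\rho$ in $\mathcal X^2$. For
$(u_1,\theta_1)\in\mathcal X_\rho$, define
\begin{equation}\label{ansatz}
u=u_0+u_1,\qquad\theta=\eps+\theta_1,\qquad v=1+w,\qquad
w=\phi-\int_t^Tu_x\,dt' .
\end{equation}
Then $v_t=u_x$ and $v(0,T)=1$. Below, Lipschitz constants refer to dependence on
$(u_1,\theta_1)\in\mathcal X_\rho$.

\subsection{The singular pressure}
\begin{lemma}\label{l:log}
If $\rho$ and $T$ are small enough, then $w\ge(\phi+\tau)/4$. The function
$\Pi=\log(v/w)$ satisfies $\|\Pi\|_{L^2_tH^m}\le C(\rho+T^{1/4})$, and its Lipschitz
constant in this norm is at most $C$.
\end{lemma}

\begin{proof}
Write $w=w^0(1+\beta Z)$, where
$$
w^0=\phi+\tau\cos2\pi x,\qquad\beta=\frac\tau{w^0},\qquad
Z=-\frac1\tau\int_t^T\partial_xu_1\,dt' .
$$
If $3T\le4^{-2m}$, then $w^0\ge(\phi+\tau)/2$. This is clear where $\cos2\pi x\ge1/2$,
and elsewhere it follows from $\phi\ge4^{-2m}\ge3\tau$. In particular $0\le\beta\le2$.

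For $k\le m$ we have $|\partial_x^k\phi|\le C\phi^{1-k/(4m)}$, and hence
$$
|\partial_x^kw^0|\le C(\phi+\tau)^{1-k/(4m)}\le Cw^0\tau^{-k/(4m)} .
$$
By the chain rule, $\beta$, $\log w^0$ and their $x$-derivatives up to order $m$ are
$O(\tau^{-1/4})$. Thus
\begin{equation}\label{w0}
\|\beta\|_{\mathcal A}\le C,\qquad\|\log w^0\|_{L^2_tH^m}\le CT^{1/4}.
\end{equation}

The function $Z$ is linear in $u_1$. Sobolev's inequality gives
$\|Z\|_{L^\infty_{t,x}}\le C\|u_1\|_{\mathcal X}$, and Hardy's inequality in the variable
$\tau$ gives $\|Z\|_{L^2_tH^m}\le2\|\partial_xu_1\|_{L^2_tH^m}$. Therefore
$\|\beta Z\|_{\mathcal A}\le C\|u_1\|_{\mathcal X}$. For small $\rho$ we have
$|\beta Z|\le1/2$, which proves the lower bound on $w$. Also, the power series of
$\log(1+\beta Z)$ converges in $\mathcal A$. Its sum has norm at most $C\rho$ and
Lipschitz constant at most $C$.

Finally, by \eqref{ansatz} and the Cauchy--Schwarz inequality,
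\begin{equation}\label{wphi}
w-\phi\ \text{ has norm and Lipschitz constant }O(T^{1/2})\text{ in }C_tH^m .
\end{equation}
As $v\ge1$, the norm and Lipschitz constant of $\log v$ in $L^2_tH^m$ are $O(T^{1/2})$.
Since $\Pi=\log v-\log w^0-\log(1+\beta Z)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem C}
Put $v_T=1+\phi$. The functions \eqref{ansatz} solve \eqref{ns} if and only if
\begin{equation}\label{fix}
\partial_tu_1-\Big(\frac{\mu}{v_T}\partial_xu_1\Big)_x=F_1,\qquad
c_v\partial_t\theta_1-\Big(\frac{\kappa}{v_T}\partial_x\theta_1\Big)_x=F_2,
\end{equation}
where
\begin{align*}
F_1&=\Big(\frac{\mu\,\partial_xu_0}{v_T}+\mu\Big(\frac1v-\frac1{v_T}\Big)u_x-p\Big)_x,\\
F_2&=\Big(\kappa\Big(\frac1v-\frac1{v_T}\Big)\theta_x\Big)_x+\frac{\mu u_x^2}v-pu_x .
\end{align*}
The operators on the left of \eqref{fix} are uniformly parabolic, with smooth
coefficients independent of time. By the usual energy estimate, their inverses with zero
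initial data are bounded from $\mathcal Y$ to $\mathcal X$, uniformly for $T\le1$. Let
$\mathcal T(u_1,\theta_1)$ be the result of applying these inverses to $(F_1,F_2)$.

Since $p=\mathcal R(\eps+\theta_1)\Pi$, Lemma \ref{l:log} gives
$$
\|p\|_{L^2_tH^m}\le C(\eps+\rho)(\rho+T^{1/4}),
$$
with Lipschitz constant at most $C(\eps+\rho+T^{1/4})$. The same bounds hold for $p_x$
and $pu_x$ in $\mathcal Y$, because $H^{m-1}$ is an algebra and $u_x$ is bounded in
$C_tH^{m-1}$. All other terms of $F_1$ and $F_2$ have norm and Lipschitz constant
$O(T^{1/2})$ in $\mathcal Y$. For the terms containing $1/v-1/v_T$ this follows from
\eqref{wphi}, and the remaining two are bounded and Lipschitz in $C_tH^{m-1}$. Hence, on
$\mathcal X_\rho$,
$$
\|\mathcal T\|_{\mathcal X^2}\le C_2\big(T^{1/4}+(\eps+\rho)\rho\big),\qquad
\operatorname{Lip}\mathcal T\le C_2\big(\eps+\rho+T^{1/4}\big).
$$

Choose $\eps\le1/(8C_2)$. Next choose $\rho\le\eps$ so small that Lemma \ref{l:log}
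applies and $|\theta_1|\le\eps/2$ on $\mathcal X_\rho$. Finally choose $T$ so small that
Lemma \ref{l:log} applies and $C_2T^{1/4}\le\rho/2$. Then $\mathcal T$ is a contraction
of $\mathcal X_\rho$.

Its fixed point gives a solution $W\in C([0,T];H^m)$ of \eqref{ns}, with
$\theta\ge\eps/2$, and with $v>1$ for $t<T$. By Lemma \ref{l:uniq}, it is the unique
strong solution on $[0,T)$ with data $W(\cdot,0)$. At $x=0$ we have $w^0=\tau$, so that
$$
\frac{T-t}2\le v(0,t)-1\le\frac{3(T-t)}2,\qquad
p(0,t)\ge\frac{\mathcal R\eps}2\log\frac2{3(T-t)} .
$$
This proves the theorem. \qed

\appendix
\section{Continuation and uniqueness}

The two lemmas below use only that $f,\mu,\kappa$ are smooth and that
$\mu,\kappa,e_\theta$ are positive. As before, $a=\mu/v$, $b=\kappa/v$ and
$r=au_x^2-\theta p_\theta u_x$. By a {\it rectangle} we mean a compact rectangle in the
$(v,\theta)$ state space.

\begin{lemma}\label{l:loc}
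Admissible data with $W_0-\bar W\in H^2$ have a solution on a maximal interval
$[0,T_*)$, with $W-\bar W\in C_tH^2$ and $U_x\in L^2_tH^2$ on compact subintervals. If
$(v,\theta)$ stays in a rectangle and the left side of \eqref{H1} stays bounded on each
bounded subinterval of $[0,T_*)$, then $T_*=\infty$.
\end{lemma}

\begin{proof}
The local theory of symmetric hyperbolic--parabolic systems \cite[Chapter II]{Ksh} gives
a solution in this class, for a time that depends only on $\|W_0-\bar W\|_{H^2}$ and on a
rectangle containing the data. It is stated there on the line, and the periodic case has
the same proof. So it suffices to bound $\|W_{xx}\|$ on $[0,T_*)$ when $T_*<\infty$.

Differentiating the equations for $u$ and $\theta$ gives
$U_{xt}=\diag(a,b/e_\theta)U_{xxx}+S$, where
$$
|S|\le C|W_x||U_{xx}|+C(1+|U_x|)\big(|W_{xx}|+|W_x|^2\big).
$$
By the $H^1$ bound, $\|W_x\|_\infty^2\le C\|W_{xx}\|$ and
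$\|U_x\|_\infty^2\le C\|U_{xx}\|$. Hence
$\|S\|^2\le C(1+\|U_{xx}\|^2)(1+\|W_{xx}\|^2)$. Multiplying the equation by $-U_{xxx}$,
and using $v_{xxt}=u_{xxx}$, we obtain
$$
\frac d{dt}\|W_{xx}\|^2+c\|U_{xxx}\|^2\le C(1+\|U_{xx}\|^2)(1+\|W_{xx}\|^2).
$$
Since $\|U_{xx}\|^2$ is integrable in time, Gronwall's inequality applies.
\end{proof}

\begin{lemma}\label{l:uniq}
Let $W$ and $\tilde W$ be strong solutions on $[0,T]$. Then
$$
\sup_{[0,T]}\|W-\tilde W\|\le C\|W(0)-\tilde W(0)\| .
$$
The constant depends only on $T$, on a rectangle containing both solutions, and on the
left side of \eqref{H1} for each of them.
\end{lemma}

\begin{proof}
Write $U_t=\mathsf E\Phi_x+\Psi$, with $\mathsf E=\diag(1,1/e_\theta)$,
$\Phi=(\sigma,q)$ and $\Psi=(0,r/e_\theta)$. Let $\delta$ denote differences between the
two solutions, and put $\gamma=1+\|U_x\|_\infty+\|\tilde U_x\|_\infty$. Then
\begin{gather*}
\delta v_t=\delta u_x,\qquad
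\delta U_t=\mathsf E\,\delta\Phi_x+\delta\mathsf E\,\tilde\Phi_x+\delta\Psi,\\
\delta\Phi=\diag(a,b)\,\delta U_x+O(\gamma|\delta W|),\qquad
\delta\Psi=O\big(\gamma|\delta U_x|+\gamma^2|\delta W|\big).
\end{gather*}
Multiply by $\delta v$ and $\delta U$, and integrate by parts. Since
$\|\mathsf E_x\|\le C$, we find
$$
\frac d{dt}\|\delta W\|^2+c\|\delta U_x\|^2\le C\gamma^2\|\delta W\|^2
+C\|\delta U\|_\infty\Big(\|\delta U_x\|+\big(\gamma+\|\tilde\Phi_x\|\big)\|\delta W\|\Big).
$$
Now use $\|\delta U\|_\infty\le\eps\|\delta U_x\|+C_\eps\|\delta U\|$ with $\eps$ small.
This leaves
$$
\frac d{dt}\|\delta W\|^2\le C\big(\gamma^2+\|\tilde\Phi_x\|^2\big)\|\delta W\|^2 .
$$
The coefficient is at most $C(1+\|U_{xx}\|^2+\|\tilde U_{xx}\|^2)$, which is integrable
in time. Gronwall's inequality completes the proof.
\end{proof}

\begin{thebibliography}{WaZ}

\bibitem[Da]{Da} C. M. Dafermos, {\it Global smooth solutions to the initial-boundary
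value problem for the equations of one-dimensional nonlinear thermoviscoelasticity},
SIAM J. Math. Anal. 13 (1982), 397--408.

\bibitem[DH]{DH} C. M. Dafermos and L. Hsiao, {\it Global smooth thermomechanical
processes in one-dimensional nonlinear thermoviscoelasticity}, Nonlinear Anal. 6 (1982),
435--454.

\bibitem[DZ]{DZ} B. Ducomet and A. Zlotnik, {\it Stabilization for equations of
one-dimensional viscous compressible heat-conducting media with nonmonotone equation of
state}, J. Differential Equations 194 (2003), 51--81.

\bibitem[J1]{J1} S. Jiang, {\it On initial boundary value problems for a viscous,
heat-conducting, one-dimensional real gas}, J. Differential Equations 110 (1994),
157--181.

\bibitem[J2]{J2} S. Jiang, {\it Large-time behavior of solutions to the equations of a
one-dimensional viscous polytropic ideal gas in unbounded domains}, Comm. Math. Phys. 200
(1999), 181--193.

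\bibitem[J3]{J3} S. Jiang, {\it Remarks on the asymptotic behaviour of solutions to the
compressible Navier--Stokes equations in the half-line}, Proc. Roy. Soc. Edinburgh Sect.
A 132 (2002), 627--638.

\bibitem[Kan]{Kan} Ya. I. Kanel', {\it On a model system of equations of one-dimensional
gas motion}, Differ. Uravn. 4 (1968), 721--734.

\bibitem[Ksh]{Ksh} S. Kawashima, {\it Systems of a hyperbolic-parabolic composite type,
with applications to the equations of magnetohydrodynamics}, thesis, Kyoto University,
1983.

\bibitem[Kwl]{Kwl} B. Kawohl, {\it Global existence of large solutions to initial
boundary value problems for a viscous, heat-conducting, one-dimensional real gas}, J.
Differential Equations 58 (1985), 76--103.

\bibitem[Kaz]{Kaz} A. V. Kazhikhov, {\it Cauchy problem for viscous gas equations},
Siberian Math. J. 23 (1982), 44--49.

\bibitem[KS]{KS} A. V. Kazhikhov and V. V. Shelukhin, {\it Unique global solution with
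respect to time of initial-boundary value problems for one-dimensional equations of a
viscous gas}, Prikl. Mat. Mekh. 41 (1977), 282--291.

\bibitem[La]{La} D. Lamberton, {\it \'Equations d'\'evolution lin\'eaires associ\'ees \`a
des semi-groupes de contractions dans les espaces $L^p$}, J. Funct. Anal. 72 (1987),
252--262.

\bibitem[LL]{LL} Jing Li and Z. Liang, {\it Some uniform estimates and large-time
behavior of solutions to one-dimensional compressible Navier--Stokes system in unbounded
domains with large data}, Arch. Ration. Mech. Anal. 220 (2016), 1195--1208.

\bibitem[LX]{LX} Jinkai Li and Z. Xin, {\it Entropy-bounded solutions to the
one-dimensional heat conductive compressible Navier--Stokes equations with far field
vacuum}, arXiv:2002.03372.

\bibitem[Li]{Li} Y. Liao, {\it Remarks on the Cauchy problem of the one-dimensional
viscous radiative and reactive gas}, arXiv:1903.10910.

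\bibitem[LZ]{LZ} Y. Liao and H. Zhao, {\it Global existence and large-time behavior of
solutions to the Cauchy problem of one-dimensional viscous radiative and reactive gas},
J. Differential Equations 265 (2018), 2076--2120.

\bibitem[LZZ]{LZZ} Y. Liao, H. Zhao and J. Zhou, {\it One-dimensional viscous and
heat-conducting ionized gas with density-dependent viscosity}, SIAM J. Math. Anal. 53
(2021).

\bibitem[OK]{OK} M. Okada and S. Kawashima, {\it On the equations of one-dimensional
motion of compressible viscous fluids}, J. Math. Kyoto Univ. 23 (1983), 55--71.

\bibitem[Q]{Q} Y. Qin, {\it Global existence and asymptotic behavior for a viscous,
heat-conductive, one-dimensional real gas with fixed and constant temperature boundary
conditions}, Adv. Differential Equations 7 (2002), 129--154.

\bibitem[St]{St} G. Stampacchia, {\it Le probl\`eme de Dirichlet pour les \'equations
elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965),
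189--258.

\bibitem[WaZ]{WaZ} H. Wang and R. Zhang, {\it Initial and initial boundary value problems
for the Navier--Stokes equations with temperature-dependent transport coefficients and
large data}, arXiv:2609.24435.

\bibitem[WeZ]{WeZ} H. Wen and C. Zhu, {\it Global classical large solutions to
Navier--Stokes equations for viscous compressible and heat conducting fluids with
vacuum}, arXiv:1103.1421.

\bibitem[ZZ]{ZZ} W. Zhang and J. Zhang, {\it Global existence of solutions for the 1-D
radiative and reactive viscous gas dynamics}, Appl. Math. 57 (2012), 109--128.

\bibitem[ZhZ]{ZhZ} Q. Zhao and B. Zhu, {\it Strong solutions and long-time behavior for
one-dimensional compressible Navier--Stokes equations with thermodynamically compatible
pressure laws}, arXiv:2609.15317.

\end{thebibliography}

\end{document}
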